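\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\mmse}{\mathrm{mmse}}

\begin{document}
\title{\bf Multi-reference alignment in high dimension:\\ The exact Bayes risk at high noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a Gaussian signal of length $L$ from $n$ randomly shifted copies corrupted by noise of variance $\sigma^2$. For fixed $L$ the sample complexity is known to grow like $\sigma^6$. We determine it to leading order as $L\to\infty$, in the whole high-noise regime $\sigma^2\gtrsim L$. The relevant parameter is $\tau=nL/\sigma^6$. We prove a replica-symmetric formula for the mutual information and deduce the limit of the optimal error. The error is trivial below an explicit threshold $\tau_c$, at which it drops discontinuously. The problem has one overlap for each shift, and its interaction is not convex in these overlaps. The main step of the proof describes the overlaps with $O(\log L)$ bits and adapts a Gaussian interpolation to this description.
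\end{abstract}

\section{Introduction}
Recovering a signal from noisy copies that have been moved by unknown transformations is a basic task in imaging, most notably in cryo-electron microscopy. Its standard mathematical model is \emph{multi-reference alignment} \cite{BCSZ,PWBRS}, in which one observes
\begin{equation}\label{model}
y_j=T_{g_j}x+\sigma z_j,\qquad 1\le j\le n .
\end{equation}
Here $T_g$ is the cyclic shift of $\R^L$ by $g\in\Z_L$, the $g_j$ are uniform, the $z_j$ are standard Gaussian vectors, and all are independent. Following Romanov, Bendory and Ordentlich \cite{RBO}, we draw $x\sim\mathcal N(0,I_L)$ and let $L\to\infty$. Write $y^n=(y_1,\dots,y_n)$. Only the orbit of $x$ is identifiable, so the optimal error is
\[
\MSE=\inf_{\theta}\ \E\min_{g\in\Z_L}\frac1L\big\|x-T_g\theta(y^n)\big\|^2 .
\]
The zero estimator has error $1$. The question raised in \cite{RBO} is \emph{how many samples are needed to reach a given error $\varepsilon<1$?} We answer it when the signal-to-noise ratio $L/\sigma^2$ stays bounded. Assume that
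\begin{equation}\label{regime}
\lambda_L:=\frac{L}{\sigma^2}\to\lambda\in[0,\infty),\qquad
\tau_L:=\frac{nL}{\sigma^6}\to\tau\in(0,\infty).
\end{equation}
Then $s_L:=n/\sigma^4$ tends to $s:=\tau/\lambda\in(0,\infty]$.

The answer involves a scalar problem. Let $X,Z$ be standard complex Gaussians with $\E|X|^2=\E|Z|^2=1$, and let $Z'\sim\mathcal N(0,1)$, all independent. Put $V_s=\sqrt s\,|X|^2+Z'$ and $V_\infty=|X|$. Define
\[
\cJ(s)=I(X;V_s),\qquad \cI_s(r)=I\big(X;\sqrt rX+Z\mid V_s\big).
\]
The derivative $e_s=\cI_s'$ is the minimal mean squared error for $X$ given both observations. Set
\begin{equation}\label{xi}
\xi(q)=\tau\sum_{p\ge3}\frac{\lambda^{p-3}}{p!}\,q^p ,
\end{equation}
so that $\xi(q)=\tau q^3/6$ when $\lambda=0$. The replica-symmetric ($\RS$) potential and its minimum are
\[
F(q)=\cI_s(\xi'(q))+\xi(1)-\xi(q)-(1-q)\xi'(q),\qquad
\phi_\RS(\lambda,\tau)=\min_{q\in[0,1]}F(q).
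\]
Let $q^*=q^*(\lambda,\tau)$ be the largest minimizer.

\begin{theorem}\label{thm:MI}
Assume \eqref{regime} and $\log\sigma=o(L)$; the latter is automatic if $\lambda>0$. Then
\[
\lim_{L\to\infty}\Big(\frac2L I(x;y^n)-\cJ(s_L)\Big)=\phi_\RS(\lambda,\tau).
\]
\end{theorem}

The term $\cJ$ is the information carried by the power spectrum, and $\phi_\RS$ is what the higher moments add to it. The minimizer gives the optimal error.

\begin{theorem}\label{thm:MSE}
Fix $\lambda\ge0$ and assume \eqref{regime}.
\begin{enumerate}
\item For every $\tau$ we have $\liminf\MSE\ge1-q^*$. For all $\tau$ outside a countable set,
\[\lim_{L\to\infty}\MSE=1-q^*(\lambda,\tau).\]
\item There is $\tau_c=\tau_c(\lambda)\in(0,\infty)$ such that $q^*=0$ for $\tau<\tau_c$. On $(\tau_c,\infty)$ the function $q^*$ is strictly increasing, is at least $e^{-\lambda}/(2\tau_c)$, and tends to $1$ as $\tau\to\infty$.
\item With $I_0$ the modified Bessel function,
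\[
\tau_c(0)=\frac89\,\inf_{r>0}\ \frac{r^3}{\big(\E\log I_0(2\sqrt r\,|X|\,|\sqrt rX+Z|)-r\big)^2}.
\]
\end{enumerate}
\end{theorem}

Since $\MSE$ is nonincreasing in $n$, the theorem gives the sample complexity for every $\varepsilon\in(0,1)$:
\[
\min\{n:\MSE\le\varepsilon\}=(\tau_\varepsilon+o(1))\,\frac{\sigma^6}{L},\qquad
\tau_\varepsilon=\inf\{\tau:q^*(\lambda,\tau)>1-\varepsilon\}.
\]
The transition is of first order: $\tau_\varepsilon=\tau_c$ for all $\varepsilon$ close enough to $1$. When $\sigma^2\gg L$, non-trivial estimation becomes possible at $n=\tau_c(0)\sigma^6/L$. A rough quadrature, which is not used in the proofs, gives $\tau_c(0)\approx4.8$. When $\sigma^2\asymp L$ the threshold is of order $L^2$, and moments of all orders enter through \eqref{xi}. We make no claim about efficient algorithms, or about the range $L/\sigma^2\to\infty$.

\section{Comment on earlier work}
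For fixed $L$ and $\sigma\to\infty$, the $\sigma^6$ law is due to Bandeira, Niles-Weed and Rigollet \cite{BNR} and Perry et al.\ \cite{PWBRS}; see also \cite{APS}. It comes from expanding the likelihood in the moments of the signal.

Two works are closest to ours. Romanov, Bendory and Ordentlich \cite{RBO} take $L/\sigma^2=\alpha\log L$. They show that the unknown shifts cost nothing at small error when $\alpha>2$, and that $\Omega(L^{2-\alpha})$ samples are necessary when $\alpha<1$. The only upper bound they quote at high noise has an unspecified polynomial dependence on $L$. Dou, Fan and Zhou \cite{DFZ} study the continuous model, for signals whose Fourier magnitudes are bounded above and below. They find the minimax rate up to constants when $\sigma^2\gtrsim L$ and $n\gtrsim\sigma^6\log L$. This sample size is larger than the one in \eqref{regime} by a factor $L\log L$. We know of no earlier determination of the threshold or of the limiting error in the regime \eqref{regime}.

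Our proof first replaces the samples, one at a time, by Gaussian observations of the moment tensors of $x$. This is Lindeberg's method, as used in \cite{KM}. The result resembles a spiked tensor model, for which $\RS$ formulas are known when there are finitely many overlaps \cite{LMLKZ,CMX,RR}. Here there are $L$ overlaps, one for each shift. They are the Fourier coefficients of a \emph{profile} that records how well each frequency is known. The cubic interaction counts the solutions of $k_1+k_2+k_3=0$ weighted by this profile, and it is not convex. For example, if $L$ is even, it vanishes on the indicator of the odd frequencies but not on the constant profile with the same mean.

We use the joint concavity of the mutual information in the signal-to-noise ratios \cite{PP}, whose use for non-convex models comes from Chen, Mourrat and Xia \cite{CMX}. Camilli, Contucci and Mingione \cite[Appendix B]{CCM} derive $\RS$ formulas for finitely many overlaps from two tangent inequalities and overlap concentration. Our upper bound is one of these tangents. For the lower bound we do not prove that the profile concentrates. We restrict it to a set of polynomial size, interpolate separately for each element, and use concentration of measure to choose the element afterwards. El Alaoui and Krzakala \cite{EK} treat the single overlap of the spiked Wigner model in this way, through the Franz--Parisi potential \cite{FP}. Our set is built by an energy increment, related to pinning \cite{Mon} and weak regularity \cite{FK}, followed by a partition into Bohr sets as in \cite{Green}.

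\section{Proof of Theorem~\ref{thm:MI}}
The projections of the samples on the constant vector are noisy copies of one Gaussian coordinate of $x$, and they are independent of the remaining data. They add $\frac12\log(1+n/\sigma^2)$ to the mutual information and change $\MSE$ by at most $1/L$. We discard them. From now on $x$ and all noise vectors in $\R^L$ are standard Gaussian on the space $H$ of vectors with zero sum, and $\gamma$ denotes their density.

Let $\hat x_k$, $k\in\Z_L$, be the unitary Fourier coefficients of $x$. Thus $\hat x_0=0$ and $\hat x_{-k}=\overline{\hat x_k}$. The coefficients with $0<k\le L/2$ are independent. They are copies of $X$, except for the real coefficient at $k=L/2$ when $L$ is even.

\paragraph{Overlaps.}
For $u,v\in H$ define the overlaps and the moment tensors
\[
R_g(u,v)=\frac1L\langle u,T_gv\rangle,\qquad M_p(u)=L^{-p/2}\sum_{g}(T_gu)^{\otimes p}.
\]
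Then $\langle M_p(u),M_p(v)\rangle=L\sum_gR_g(u,v)^p$. We also have $\sum_gR_g=0$ and, by Parseval's identity,
\begin{equation}\label{parseval}
\sum_gR_g(u,v)^2=\frac1L\sum_k|\hat u_k|^2|\hat v_k|^2\le\sqrt{S(u)S(v)},\qquad S(u):=\frac1L\sum_k|\hat u_k|^4 .
\end{equation}
We write $\Xi$ for a nonnegative random variable, which may change from line to line, each of whose moments is bounded uniformly in large $L$. If $u$ is a standard Gaussian vector, or a conditional expectation of one, then $S(u)\le\Xi$. So the overlaps of any two such vectors have $\ell^2$ norm at most $\Xi$.

Suppose that the pairs $(\hat u_k,\hat v_k)$ are independent for $0<k\le L/2$, identically distributed for $k<L/2$, and have bounded moments of every order. Suppose that $\varrho=\E\,\hat u_1\overline{\hat v_1}$ is real. Then $\E R_g=\varrho1_{g=0}+O(1/L)$, and Rosenthal's inequality gives $\E|R_g-\varrho1_{g=0}|^p\le C_pL^{-p/2}$. Hence
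\begin{equation}\label{product}
\frac1L\E\langle M_p(u),M_p(v)\rangle\to\varrho^p\qquad(p\ge3).
\end{equation}

\paragraph{Gaussian channels.}
For a map $f$ on $H$, let $Y_f=f(x)+W$, where $W$ is fresh standard Gaussian noise. The information in $Y_f$ depends only on the kernel $\langle f(u),f(v)\rangle$, and the kernels of independent observations add. Given data $D$, a \emph{replica} $x'$ is a conditionally independent copy of $x$. It is again standard Gaussian, and
\[
\mmse(f|D):=\E\|f(x)-\E[f(x)|D]\|^2=\E\|f(x)\|^2-\E\langle f(x),f(x')\rangle .
\]
We use the following result \cite{GSV,PP}. Let $f=(f_1,\dots,f_d)$ have finite moments, and let $\Sigma$ be its posterior covariance given $D$ and the observations $\sqrt{a_i}f_i(x)+W_i$. The mutual information between $x$ and these observations, conditional on $D$, has gradient $(\frac12\E\Sigma_{ii})_i$ and Hessian $(-\frac12\E\Sigma_{ij}^2)_{i,j}$ in $a\in\R_+^d$. By the Schur product theorem it is jointly concave. In particular,
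\begin{gather}
\tfrac12\mmse(f|D,Y_f)\le I(x;Y_f|D)\le\tfrac12\mmse(f|D),\label{immse}\\
I(x;Y_f|D)\ge\tfrac12\mmse(f|D)-\tfrac14\E\|f(x)\|^4 .\label{immse2}
\end{gather}
By truncation, \eqref{immse2} and the upper bound in \eqref{immse} also hold for $\ell^2$-valued $f$.

We need three channels.
\begin{itemize}
\item $\mathbf V_s$ has kernel $\frac s2\langle M_2(u),M_2(v)\rangle$. By \eqref{parseval}, it amounts to observing $\sqrt s\,|\hat x_k|^2+Z'_k$ for $0<k\le L/2$, with $s/2$ in place of $s$ at $k=L/2$.
\item Call $\eta(q)=\sum_{p\ge3}c_pq^p$ \emph{admissible} if $0\le c_p\le A^p/p!$ for some $A$. Put $M_\eta=(\sqrt{c_p}M_p)_{p\ge3}$ and $Y_\eta=Y_{M_\eta}$.
\item A \emph{profile} is an even function $r:\Z_L\to\R_+$, which acts on $H$ as a Fourier multiplier. Put $U_r=\sqrt r\,x+z$. A number $h\ge0$ is identified with a constant profile.
\end{itemize}
Let $\xi_L$ be given by \eqref{xi} with parameters $(\lambda_L,\tau_L)$, and let $\Psi=(\sqrt{s_L/2}\,M_2,\,M_{\xi_L})$. Thus $Y_\Psi$ is the pair $(\mathbf V_{s_L},Y_{\xi_L})$.

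\begin{proposition}[Gaussian equivalence]\label{prop:equiv}
Assume \eqref{regime}. Let $y$ be one sample. Uniformly over data $D$ such that $(x,D)$ is independent of the shifts and noises of the samples,
\begin{align}
I(x;y|D)&=\frac1{2n}\mmse(\Psi|D)+O(\sqrt L/n),\label{one}\\
I(x;y^n|D)&=I(x;Y_\Psi|D)+O(\sqrt L).\label{all}
\end{align}
\end{proposition}

\begin{proposition}[Formula for the Gaussian model]\label{prop:formula}
Let $h\ge0$ and $s_L\to s\in(0,\infty]$. Let $\eta_L\to\eta$ coefficientwise, all admissible with the same $A$. Then
\[
\frac2LI(x;Y_{\eta_L},U_h\mid\mathbf V_{s_L})\to\phi(s,h,\eta):=\min_{q\in[0,1]}\big\{\cI_s(h+\eta'(q))+\eta(1)-\eta(q)-(1-q)\eta'(q)\big\}.
\]
\end{proposition}

Theorem~\ref{thm:MI} follows from these two statements with $h=0$. Indeed, $I(x;\mathbf V_{s_L})=\frac L2\cJ(s_L)+O(\log(2+s_L))$, and both logarithmic corrections are $o(L)$ when $\log\sigma=o(L)$.

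The core of Proposition~\ref{prop:formula} is the case of a fixed $s<\infty$ and a fixed polynomial $\eta$, which we treat now. Put
\[
\cD=(\mathbf V_s,U_h),\qquad I_L=I(x;Y_\eta|\cD),\qquad i(r)=\cI_s(h+r)-\cI_s(h),
\]
and
\[
E(q)=i(\eta'(q))+\eta(1)-\eta(q)-(1-q)\eta'(q).
\]
Since $\frac2LI(x;U_h|\mathbf V_s)\to\cI_s(h)$, we must show that $\frac2LI_L\to\min_{[0,1]}E$. For a profile $r\le\eta'(1)$, consider the interpolation
\[
f_r(a,b)=I(x;Y_{a\eta},U_{br}\mid\cD),\qquad a,b\ge0 .
\]
It is concave, and $f_r(1,0)=I_L$. At $(0,1)$ the frequencies are independent, so $f_r(0,1)=\frac12\sum_ki(r_k)+O(1)$.

\subsection{The upper bound}
Fix $q\in[0,1]$ and take the constant profile $r=\eta'(q)$. Given $(\cD,U_r)$, the signal and a replica satisfy \eqref{product} with $\varrho=1-e_s(h+r)\in[0,1]$. The tangent plane of $f_r$ at $(0,1)$ gives
\begin{align*}
I_L&\le f_r(0,1)+\tfrac12\mmse(M_\eta|\cD,U_r)-\tfrac r2\mmse(x|\cD,U_r)\\
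&=\tfrac L2\big(i(r)+\eta(1)-\eta(\varrho)-r(1-\varrho)+o(1)\big).
\end{align*}
Since $\eta$ is convex on $[0,1]$, we have $\eta(\varrho)\ge\eta(q)+r(\varrho-q)$. Therefore $\limsup\frac2LI_L\le E(q)$.

\subsection{The lower bound}
Fix a large integer $N$ and put $t=N^{-2}$. The constants $C$ and the moments of $\Xi$ do not depend on $N$, whereas the $o(\cdot)$ terms may. We start from an inequality that holds for each fixed profile.

\begin{lemma}[Interpolation]\label{lem:interp}
For large $L$ there is $a\in(0,1)$ such that, with $\cO=(\cD,Y_{a\eta})$ and $\iota(r)=I(x;U_{tr}|\cO)$, every profile $r\le\eta'(1)$ satisfies
\[
I_L\ge\frac12\sum_ki(r_k)+\frac12\mmse(M_\eta|\cO)-\frac{\iota(r)}t-\frac{CL}N .
\]
\end{lemma}

The next lemma allows the profile to depend on the signal and on the data, provided that there are only polynomially many choices. Below, $\omega$ denotes auxiliary randomness independent of $(x,\cO)$.

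\begin{lemma}[Choosing the profile afterwards]\label{lem:choice}
Fix $K\ge1$. Let $\cR$ be a deterministic set of at most $L^K$ profiles bounded by $\eta'(1)$. Let $(\theta_\beta)$ be a family of at most $L^K$ vectors in $H$, each a function of $(\cO,\omega)$. If the profile $\rho\in\cR$ and the index $\alpha$ are functions of $(x,\cO,\omega)$, then
\[
\E\,\iota(\rho)\le\frac t2\,\E\|\sqrt\rho\,(x-\theta_\alpha)\|^2+o(L).
\]
\end{lemma}

We now choose $\alpha$ and $\rho$. First, revealing $O(\log L)$ bits determines all the overlaps up to a small error.

\begin{lemma}[Fixing the overlaps]\label{lem:fix}
There exist $\omega$ and a function $\alpha$ of $(x,\cO,\omega)$, with at most $(2L)^N$ values, with the following property. Let $\cG=\sigma(\cO,\omega,\alpha)$, let $m=\E[x|\cG]$, and let $x'$ be a replica given $\cG$. Then
\[
\E\max_g|R_g(x,x')-R_g(m,m)|\le2N^{-1/2}.
\]
\end{lemma}

Second, the overlaps of $m$ are controlled by a profile of low complexity.

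\begin{lemma}[Coarse profile]\label{lem:coarse}
There is a $\cG$-measurable profile $q:\Z_L\to[0,1]$, taking values in a deterministic set of size $O_N(L^N)$, such that
\begin{align}
\E\sum_g\eta(R_g(m,m))&\le\E\frac1L\sum_k\eta(q_k)+CN^{-1/2}+o(1),\label{c1}\\
\E\frac1L\sum_k\eta'(q_k)|\hat x_k-\hat m_k|^2&\le\E\frac1L\sum_k\eta'(q_k)(1-q_k)+o(1).\label{c2}
\end{align}
\end{lemma}

Let $\Delta$ be the maximum in Lemma~\ref{lem:fix}, and note that $\Delta\le\Xi$. The polynomial $\eta$ has no term of degree less than $3$, so \eqref{parseval} gives
\[
\sum_g\big|\eta(R_g(x,x'))-\eta(R_g(m,m))\big|\le\Delta\,\Xi .
\]
By Cauchy--Schwarz, $\E\Delta\Xi\le(\E\Delta)^{1/2}(\E\Delta\Xi^2)^{1/2}\le CN^{-1/4}$. Together with \eqref{product} and \eqref{c1}, this yields
\[
\frac1L\mmse(M_\eta|\cO)\ge\frac1L\mmse(M_\eta|\cG)\ge\eta(1)-\E\frac1L\sum_k\eta(q_k)-CN^{-1/4}-o(1).
\]
Apply Lemma~\ref{lem:choice} with $\rho_k=\eta'(q_k)$. For $\theta_\beta$ we take the function of $(\cO,\omega)$ that equals $m$ on the event $\{\alpha=\beta\}$. By \eqref{c2},
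\[
\frac{2}{tL}\E\,\iota(\rho)\le\E\frac1L\sum_k\eta'(q_k)(1-q_k)+o(1).
\]
Lemma~\ref{lem:interp} holds for every profile, so we may average it over the law of $\rho$. We obtain
\[
\frac2LI_L\ge\E\frac1L\sum_kE(q_k)-CN^{-1/4}-o(1)\ge\min_{[0,1]}E-CN^{-1/4}-o(1).
\]
Letting $L\to\infty$ and then $N\to\infty$ gives the lower bound. It remains to prove the propositions and the lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Given $x$, the density of $y/\sigma$ relative to $\gamma$ is
\[
\ell_x(u)=\frac1L\sum_g\exp\Big(\frac{\langle u,T_gx\rangle}{\sigma}-\frac{\|x\|^2}{2\sigma^2}\Big).
\]
Since $\sum_gR_g=0$,
\begin{equation}\label{kernel}
\int\ell_x\ell_{v}\,d\gamma-1=\frac1L\sum_g\big(e^{\lambda_LR_g(x,v)}-1-\lambda_LR_g(x,v)\big)=\frac1n\langle\Psi(x),\Psi(v)\rangle .
\end{equation}
The function $\ell_x$ is the image of $\ell_{\sqrt2x}$ under the Ornstein--Uhlenbeck operator with correlation $1/\sqrt2$. This operator is a contraction from $L^2(\gamma)$ to $L^3(\gamma)$ \cite{Nelson}. By \eqref{kernel} and \eqref{parseval},
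\[
\|\ell_x-1\|_3^2\le\|\ell_{\sqrt2x}-1\|_2^2\le\frac{2\lambda_L^2}{L}\,e^{2\lambda_LR_0(x,x)}S(x)\le\frac{\lambda_L^2}{L}\,\Xi .
\]
Hence $\E\|\ell_x-1\|_3^3\le C\lambda_L^3L^{-3/2}=O(\sqrt L/n)$. By Jensen's inequality the same bound holds for $\bar\ell=\E[\ell_x|D]$. Now
\[
I(x;y|D)=\E\int(\ell_x\log\ell_x-\bar\ell\log\bar\ell)\,d\gamma ,
\]
and $|u\log u-(u-1)-\frac12(u-1)^2|\le C|u-1|^3$ for $u\ge0$. With \eqref{kernel}, this proves \eqref{one}.

We also have $\E\|\Psi(x)/\sqrt n\|^4=\E\|\ell_x-1\|_2^4\le C\lambda_L^4/L^2=O(\sqrt L/n)$. So by \eqref{immse} and \eqref{immse2}, the estimate \eqref{one} also holds with $Y_{\Psi/\sqrt n}$ in place of $y$. The channel $Y_\Psi$ is equivalent to $n$ independent uses of $Y_{\Psi/\sqrt n}$. Exchange these for samples one at a time, including the other $n-1$ observations in $D$. Each exchange costs $O(\sqrt L/n)$, which proves \eqref{all}.
\end{proof}

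\begin{proof}[Proof of Proposition~\ref{prop:formula}]
We reduce to the case treated above. For every $B$ and all large $L$,
\[
\sum_{p\ge3}\frac{B^p}{p!}\E\|M_p(x)\|^2\le LB^2\,\E\big[S(x)e^{BR_0(x,x)}\big]\le C_BL .
\]
By \eqref{immse}, changing the coefficients $c_p$ to $c_p'$ changes the information by at most $\frac12\sum_p|c_p-c_p'|\,\E\|M_p(x)\|^2$. Taking $B=2A$ shows that the degrees above $P$ contribute at most $C2^{-P}L$. We may therefore assume that $\eta_L=\eta$ is a fixed polynomial.

Write $Y=(Y_\eta,U_h)$ and $\mathcal C(s)=I(x;Y|\mathbf V_s)$. For $s<s'$ we may realize $\mathbf V_s$ as a degraded version of $\mathbf V_{s'}$. The phases of the $\hat x_k$ are independent of their moduli and of $\mathbf V_s$. Hence
\[
0\le\mathcal C(s)-\mathcal C(s')=I(\mathbf V_{s'};Y|\mathbf V_s)\le I\big((|\hat x_k|)_k;Y\mid\mathbf V_s\big)\le I(x;Y|\mathbf V_s,\text{phases}).
\]
Bound the last term by \eqref{immse}, using the vector with the true phases and with moduli $\E[|\hat x_k|\mid\mathbf V_s]$. By \eqref{product} it is at most
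\[
\tfrac L2\big(\eta(1)-\eta(\varrho_s)+h(1-\varrho_s)+o(1)\big),\qquad\varrho_s=\E\big(\E[|X|\mid V_s]\big)^2 ,
\]
uniformly in $s'$. Moreover $\varrho_s\to1$ as $s\to\infty$. In the scalar problem, the same identity gives
\[
0\le\cI_s(r)-\cI_{s'}(r)\le\min\{\cJ(s')-\cJ(s),\ r(1-\varrho_s)\}\qquad(s<s'\le\infty).
\]
So $\phi$ is continuous in $s\in(0,\infty]$. If $s_L$ has a finite limit, we squeeze $\mathcal C(s_L)$ between its values at two fixed nearby points. If $s_L\to\infty$, we compare $\mathcal C(s_L)$ with $\mathcal C(s_0)$ and let $s_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
The function $\mu(a)=\mmse(M_\eta|\cD,Y_{a\eta})$ is nonincreasing and takes values in $[0,CL]$. Among the points $(1-t)^j$, $0\le j\le N$, there are therefore two consecutive ones, $b$ and $a=(1-t)b$, with $\mu(a)\le\mu(b)+CL/N$. They do not depend on $r$, and $b\ge1-1/N$. Concavity gives
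\[
f_r(a,t)\ge(1-t)f_r(b,0)+tf_r(0,1),\qquad f_r(b,0)-f_r(a,0)\ge\tfrac{tb}2\mu(b).
\]
Adding these inequalities,
\[
\iota(r)=f_r(a,t)-f_r(a,0)\ge t\big(f_r(0,1)-f_r(b,0)+\tfrac b2\mu(b)\big).
\]
We conclude with $f_r(b,0)\le I_L$ and $b\mu(b)\ge\mu(a)-CL/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:choice}]
Use the same noise $z$, independent of $(x,\cO,\omega)$, in all the channels $U_{tr}$. Let $p_r(\cdot|\cO)$ be the conditional density of $U_{tr}$, and set
\[
\Lambda_r=\log\frac{\gamma(z)}{p_r(U_{tr}|\cO)},\qquad\text{so that}\quad\E\Lambda_r=\iota(r).
\]
We first show that $\Lambda_r$ concentrates. For a Gaussian channel $f(x)+W$, put
\[
\mathcal Z_f=\int\exp\big(\langle f(x)+W,f(u)\rangle-\tfrac12\|f(u)\|^2\big)\,d\gamma(u).
\]
Let $f$ be the map that defines $\cO$, and $f^+$ the one that defines $(\cO,U_{tr})$. Then
\[
\Lambda_r=\langle z,\sqrt{tr}\,x\rangle+\tfrac t2\|\sqrt r\,x\|^2-\log\mathcal Z_{f^+}+\log\mathcal Z_f .
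\]
The gradients of $\log\mathcal Z_f$ in $W$ and in $x$ are the posterior averages of $f(x')$ and of $\nabla_x\langle f(x),f(x')\rangle$, where $x'$ is a replica. The blocks of $f$ are bounded Fourier multipliers and bounded multiples of finitely many $M_p$. We have $\|M_p(x')\|\le\sqrt L\,\Xi$ and
\begin{align*}
\|\nabla_x\langle M_2(x),M_2(x')\rangle\|^2&=4\sum_k|\hat x_k|^2|\hat x'_k|^4\le L\,\Xi,\\
\|\nabla_x\langle M_p(x),M_p(x')\rangle\|&\le p\|x'\|\sum_g|R_g(x,x')|^{p-1}\le\sqrt L\,\Xi\qquad(p\ge3).
\end{align*}
The same bounds hold for $f^+$. So the gradient of $\Lambda_r$ in all the Gaussian variables has norm at most $\sqrt L\,\Xi$, with moment bounds uniform in $r$. A smooth function $\Lambda$ of a standard Gaussian vector satisfies $\E|\Lambda-\E\Lambda|^j\le C_j\E\|\nabla\Lambda\|^j$ for $j\ge1$ \cite{Pisier}. Taking $j=4K$ and summing over $\cR$,
\begin{equation}\label{conc}
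\E\max_{r\in\cR}|\Lambda_r-\iota(r)|=O(L^{3/4}).
\end{equation}

Next, for each $r$ and $\beta$ the ratio
\[
Q_{r,\beta}=\frac{\gamma(U_{tr}-\sqrt{tr}\,\theta_\beta)}{p_r(U_{tr}|\cO)}
\]
has mean $1$, because $U_{tr}$ has density $p_r(\cdot|\cO)$ given $(\cO,\omega)$. By Jensen's inequality, $\E\max_{r,\beta}\log Q_{r,\beta}\le2K\log L$. Finally,
\[
\Lambda_\rho=\log Q_{\rho,\alpha}+\langle z,\sqrt{t\rho}\,(x-\theta_\alpha)\rangle+\tfrac t2\|\sqrt\rho\,(x-\theta_\alpha)\|^2 .
\]
The middle term has mean zero, since $z$ is independent of $(x,\rho,\theta_\alpha)$. Taking expectations and using \eqref{conc} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
Start from $\cG_0=\sigma(\cO)$. Given $\cG_j$, let $m_j=\E[x|\cG_j]$, and use a fresh uniform variable $\omega_j$ to generate a replica $x_j$ given $\cG_j$. Let $\alpha_j=(g_j,\epsilon_j)\in\Z_L\times\{\pm1\}$ maximize $\epsilon R_g(x-m_j,x_j)$. Put $\cG_{j+1}=\sigma(\cG_j,\omega_j,\alpha_j)$. Since $x_j$ and $\alpha_j$ are $\cG_{j+1}$-measurable,
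\[
\E\max_g|R_g(x-m_j,x_j)|=\E\,\epsilon_jR_{g_j}(m_{j+1}-m_j,x_j)\le\Big(\frac1L\E\|m_{j+1}-m_j\|^2\Big)^{1/2}.
\]
The martingale increments satisfy $\sum_j\E\|m_{j+1}-m_j\|^2\le L$. So the right side is at most $N^{-1/2}$ for some $j<N$. Take $\omega=(\omega_l)_{l<j}$ and $\alpha=(\alpha_l)_{l<j}$, so that $\cG=\cG_j$. Write
\[
R_g(x,x')-R_g(m,m)=R_g(x-m,x')+\E\big[R_{-g}(x'-m,x)\mid\cG,x'\big].
\]
By Jensen's inequality and the exchangeability of $x$ and $x'$ given $\cG$, each term contributes at most $N^{-1/2}$ to the expected maximum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
For an even function $w$ on $\Z_L$, write $\check w(g)=\frac1L\sum_kw_k\cos(2\pi gk/L)$. Let $P_k=|\hat m_k|^2$, so that $R_g(m,m)=\check P(g)$. Let $\Gamma$ be the set of the $N$ shifts with the largest $|\check P(g)|$. Outside $\Gamma$ we have $|\check P(g)|\le(S(m)/N)^{1/2}$, and so
\begin{equation}\label{offG}
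\sum_{g\notin\Gamma}|\eta(\check P(g))|\le N^{-1/2}\,\Xi .
\end{equation}
Partition $\Z_L$ into cells according to the values of $\lfloor N^2\cos(2\pi gk/L)\rfloor$ for $g\in\Gamma$. The cells are symmetric, and there are at most $(2N^2+1)^N$ of them. Let $\bar P_k$ be the average of $P$ over the cell of $k$, and define
\[
q_k=N^{-2}\lfloor N^2\min(\bar P_k,1)\rfloor .
\]

Let $\cW$ be the set of functions with values in $\{0,N^{-2},\dots,1\}$ that are constant on the cells of some $N$-element set $\Gamma$. Then $q\in\cW$ and $|\cW|=O_N(L^N)$. Rosenthal's inequality with a high moment, summed over $\cW$, gives
\begin{equation}\label{lln}
\E\max_{w\in\cW\cup\eta'(\cW)}\Big|\frac1L\sum_kw_k(|\hat x_k|^2-1)\Big|\to0 .
\end{equation}
For a $\cG$-measurable $w\ge0$ that is constant on the cells,
\begin{equation}\label{pyth}
0\le\E\sum_kw_k|\hat x_k-\hat m_k|^2=\E\sum_kw_k(|\hat x_k|^2-\bar P_k).
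\end{equation}
Taking $w=\eta'(q)$ and using \eqref{lln} and $\bar P\ge q$ proves \eqref{c2}. Taking $w=1_{\{\bar P>1\}}$ shows that $\delta:=\frac1L\sum_k(\bar P_k-1)_+$ satisfies $\E\delta\to0$. Since $\delta\le\Xi$, also $\E\delta\Xi\to0$.

For $g\in\Gamma$ the cosine varies by at most $N^{-2}$ on each cell. Hence $|\check P(g)-\check q(g)|\le N^{-2}\Xi+\delta$, and
\begin{equation}\label{onG}
\sum_{g\in\Gamma}\eta(\check P(g))\le\sum_{g}\eta(|\check q(g)|)+(N^{-1}+N\delta)\,\Xi .
\end{equation}
For $p\ge3$, the inequalities of Parseval and H\"older give
\[
\sum_g|\check q(g)|^p\le\Big(\frac1L\sum_kq_k\Big)^{p-2}\frac1L\sum_kq_k^2\le\frac1L\sum_kq_k^p .
\]
The coefficients of $\eta$ are nonnegative, so $\sum_g\eta(|\check q(g)|)\le\frac1L\sum_k\eta(q_k)$. With \eqref{offG} and \eqref{onG}, this proves \eqref{c1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:MSE}}
\subsection{The threshold}
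The phase of $X$ is independent of $V_s$, so $e_s(0)=1$. The Hessian formula gives $-4\le e_s'<0$. Moreover $0<e_s(r)\le1/(1+r)$, and $e_s(r)$ is nonincreasing in $s$. Differentiating $F$, we find
\[
F(q)-F(0)=B_\tau(\xi'(q)),\qquad B_\tau(r)=\int_0^r\big(e_s(u)-1+(\xi')^{-1}(u)\big)\,du .
\]
The integrand is positive for $u\ge\xi'(1)$. So minimizing $F$ on $[0,1]$ is the same as minimizing $B_\tau$ on $\R_+$, and every minimizer of $F$ satisfies
\begin{equation}\label{fixed}
q=1-e_s(\xi'(q)).
\end{equation}
In particular $q\le4\xi'(q)\le2\tau e^\lambda q^2$. A nonzero minimizer is therefore at least $e^{-\lambda}/(2\tau)$.

For $u>0$ the integrand is strictly decreasing in $\tau$. Hence the largest minimizer $r^*=\xi'(q^*)$ of $B_\tau$ is nondecreasing in $\tau$. It is strictly increasing once it is positive, because a given $r>0$ is a critical point for at most one $\tau$. By \eqref{fixed}, the same holds for $q^*=1-e_s(r^*)$.

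Let $\tau_c=\inf\{\tau:q^*>0\}$. The bound on nonzero minimizers gives $\tau_c\ge e^{-\lambda}/2$ and, by monotonicity, $q^*\ge e^{-\lambda}/(2\tau_c)$ above $\tau_c$. We have $\tau_c<\infty$ because $\limsup_{\tau\to\infty}B_\tau(1)\le\log2-1<0$. As $\tau\to\infty$ we get $r^*=\xi'(q^*)\to\infty$, and so $q^*\to1$. This proves part 2.

When $\lambda=0$,
\[
B_\tau(r)=\cI_\infty(r)-r+\tfrac23\sqrt{2/\tau}\;r^{3/2}.
\]
Averaging the Gaussian likelihood over the phase of $X$ gives $\cI_\infty(r)=2r-\E\log I_0(2\sqrt r\,|X|\,|\sqrt rX+Z|)$. Solving $B_\tau(r)\le0$ for $\tau$ proves part 3.

\subsection{The lower bound on the error}
Write $Y=y^n$ and $\eta_\delta(u)=\delta u^4$. Propositions~\ref{prop:equiv} and~\ref{prop:formula} give, for $h,\delta\ge0$,
\begin{equation}\label{master}
\frac2LI(x;U_h,Y_{\eta_\delta}|Y)\to\phi(s,h,\xi+\eta_\delta)-\phi(s,0,\xi).
\end{equation}
The right derivative of a minimum of smooth functions is the smallest of the derivatives at the minimizers. By \eqref{fixed}, the right derivatives of $\phi(s,h,\xi+\eta_\delta)$ at $h=\delta=0$ are therefore
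\begin{equation}\label{deriv}
\partial_h^+\phi=1-q^*,\qquad\partial_\delta^+\phi=1-(q^*)^4 .
\end{equation}
Given an estimator $\theta(Y)$, let $g^*$ be the shift that attains the minimum in the loss. It is a function of $(x,Y)$ with at most $L$ values. By \eqref{immse},
\[
I(x;U_h|Y)\le\log L+I(x;U_h|Y,g^*)\le\log L+\frac h2\,\E\|x-T_{g^*}\theta\|^2 .
\]
Divide by $hL/2$, and let $L\to\infty$ and then $h\to0$. This gives $\liminf\MSE\ge1-q^*$.

\subsection{The upper bound on the error}
Define $G(\tau)=\cJ(\tau/\lambda)+\phi_\RS(\lambda,\tau)$ if $\lambda>0$, and $G(\tau)=\frac12\log\tau+\phi_\RS(0,\tau)$ if $\lambda=0$. As $s\to\infty$, $\cJ(s)-\frac12\log s$ converges, because the differential entropy of $|X|^2+Z'/\sqrt s$ tends to that of $|X|^2$. Changing $s$ by a bounded factor changes the contribution of one frequency by $O(1)$. So if $n_jL/\sigma^6\to\tau_j$ for $j=1,2$, the two propositions give
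\[
\frac2L\big(I(x;y^{n_1})-I(x;y^{n_2})\big)\to G(\tau_1)-G(\tau_2).
\]
The samples are conditionally i.i.d., so $I(x;y^n)$ is concave in $n$. Hence $G$ is concave, and it is differentiable outside a countable set.

Fix a point $\tau$ of differentiability and write $q=q^*$. We may assume that $q>0$, since otherwise the zero estimator suffices. Let $m=\E[x|Y,U_h]$, and let $x'$ be a replica given $(Y,U_h)$. We show that $m$ has the right error, and then that its orbit can be found from $Y$ alone.

\paragraph{The overlaps given $(Y,U_h)$.}
Concavity of $\cI_s$ and \eqref{fixed} give $\phi(s,h,\xi)-\phi(s,0,\xi)\le h(1-q)$. By \eqref{master} and the lower bound in \eqref{immse}, for each $h>0$,
\begin{equation}\label{a}
\limsup_L\frac1L\E\|x-m\|^2\le1-q,\qquad\text{that is,}\qquad\liminf_L\E R_0(x,x')\ge q .
\end{equation}
The upper bound in \eqref{immse}, applied to $\sqrt\delta M_4$, gives
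\[
\limsup_L\E\sum_gR_g(x,x')^4\le1-\frac{\phi(s,h,\xi+\eta_\delta)-\phi(s,h,\xi)}{\delta}.
\]
Let $h\to0$ and then $\delta\to0$. By \eqref{deriv},
\begin{equation}\label{b}
\limsup_{h\to0}\limsup_L\E\sum_gR_g(x,x')^4\le q^4 .
\end{equation}

\paragraph{The channel $U_h$ says little about the third moment.}
Write $I_{(j)}=I(x;y^j)$ and $d=\lfloor\delta n\rfloor$, with $0<\delta<1$. Concavity in the number of samples and \eqref{one} give
\begin{align*}
I_{(n)}-I_{(n-d)}&\ge\frac d{2n}\mmse(\Psi|Y)-O(\sqrt L),\\
I_{(n+d)}-I_{(n)}&\le I(x;U_h|Y)+\frac d{2n}\mmse(\Psi|Y,U_h)+O(\sqrt L).
\end{align*}
Subtract, and use $I(x;U_h|Y)\le hL/2$. This gives
\[
\limsup_L\frac1L\E\big\|\E[\Psi|Y,U_h]-\E[\Psi|Y]\big\|^2\le\frac{2G(\tau)-G(\tau-\delta\tau)-G(\tau+\delta\tau)+h}{\delta}.
\]
The right side vanishes as $h\to0$ and then $\delta\to0$. Since $\sqrt{\tau_L/6}\,M_3$ is a block of $\Psi$,
\begin{equation}\label{c}
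\lim_{h\to0}\limsup_L\frac1L\E\big\|\E[M_3|Y,U_h]-\E[M_3|Y]\big\|^2=0 .
\end{equation}

\paragraph{The estimator.}
Choose $h=h_L\to0$ slowly enough that \eqref{a}, \eqref{b} and \eqref{c} hold along this sequence. From the inequality $u^4\ge q^4+4q^3(u-q)+\frac13(u-q)^4$ we get
\begin{equation}\label{flat}
\E\sum_g\big(R_g(x,x')-q1_{g=0}\big)^4\to0 .
\end{equation}
By Jensen's inequality, \eqref{flat} also holds for the pairs $(x,m)$ and $(m,m)$. Since $\|v\|_3^3\le\|v\|_2\|v\|_4^2$, the bound \eqref{parseval} shows that $\sum_gR_g^3\to q^3$ in mean for all three pairs. Therefore
\[
\frac1L\E\big\|\E[M_3|Y,U_h]-M_3(m)\big\|^2=\E\sum_g\big(R_g(x,x')^3-2R_g(x,m)^3+R_g(m,m)^3\big)\to0 .
\]
With \eqref{c}, this gives $\E\|M_3(m)-\E[M_3|Y]\|^2=o(L)$.

Let $\theta$ be a conditionally independent copy of $m$ given $Y$. It is computed from $Y$ alone: draw a signal from the posterior, simulate $U_h$ from it, and take the posterior mean. Then $\E\|M_3(m)-M_3(\theta)\|^2=o(L)$, so $\sum_gR_g(m,\theta)^3\to q^3$ in probability.

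Fix $\epsilon>0$ and let $\Gamma=\{g:R_g(m,\theta)>\epsilon\}$. By \eqref{parseval}, $|\Gamma|\le\Xi/\epsilon^2$. Bounding the norm of the Gram matrix of $(T_g\theta)_{g\in\Gamma}$ by its row sums,
\[
\sum_{g\in\Gamma}R_g(m,\theta)^2\le R_0(m,m)\Big(R_0(\theta,\theta)+|\Gamma|\max_{g\ne0}|R_g(\theta,\theta)|\Big).
\]
The right side tends to $q^2$ in probability, by \eqref{flat} for the pair $(m,m)$. Also $\max_gR_g\ge0$, because the overlaps sum to zero. Hence
\[
\sum_gR_g(m,\theta)^3\le\max_gR_g(m,\theta)\sum_{g\in\Gamma}R_g(m,\theta)^2+\epsilon\,\Xi .
\]
As $\epsilon$ is arbitrary, $\max_gR_g(m,\theta)\ge q-o(1)$ in probability. Both $\|m\|^2/L$ and $\|\theta\|^2/L$ tend to $q$. So $\min_g\|m-T_g\theta\|^2/L\to0$ in probability, and also in mean since it is at most $\Xi$. By \eqref{a} and the triangle inequality, the error of $\theta$ is at most $1-q+o(1)$. Randomization cannot lower a Bayes risk, so $\limsup\MSE\le1-q$. This completes the proof of part 1. \qed

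{\small
\begin{thebibliography}{PWB+19}
\bibitem[APS18]{APS} E.~Abbe, J.~M. Pereira and A.~Singer. Estimation in the group action channel. \emph{IEEE ISIT}, 2018.
\bibitem[BCSZ14]{BCSZ} A.~S. Bandeira, M.~Charikar, A.~Singer and A.~Zhu. Multireference alignment using semidefinite programming. \emph{ITCS}, 2014.
\bibitem[BNR20]{BNR} A.~S. Bandeira, J.~Niles-Weed and P.~Rigollet. Optimal rates of estimation for multi-reference alignment. \emph{Math. Stat. Learn.}, 2020. arXiv:1702.08546.
\bibitem[CCM26]{CCM} F.~Camilli, P.~Contucci and E.~Mingione. Interpolation is all you need: mean-field spin-glasses beyond convexity. arXiv:2612.24240, 2026.
\bibitem[CMX22]{CMX} H.-B. Chen, J.-C. Mourrat and J.~Xia. Statistical inference of finite-rank tensors. \emph{Ann. H. Lebesgue}, 2022. arXiv:2104.05360.
\bibitem[DFZ24]{DFZ} Z.~Dou, Z.~Fan and H.~H. Zhou. Rates of estimation for high-dimensional multi-reference alignment. \emph{Ann. Statist.}, 2024. arXiv:2205.01847.
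\bibitem[EK18]{EK} A.~El Alaoui and F.~Krzakala. Estimation in the spiked Wigner model: a short proof of the replica formula. \emph{IEEE ISIT}, 2018.
\bibitem[FK99]{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 1999.
\bibitem[FP95]{FP} S.~Franz and G.~Parisi. Recipes for metastable states in spin glasses. \emph{J. Physique I}, 1995.
\bibitem[Gre05]{Green} B.~Green. A Szemer\'edi-type regularity lemma in abelian groups, with applications. \emph{Geom. Funct. Anal.}, 2005.
\bibitem[GSV05]{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory}, 2005.
\bibitem[KM11]{KM} S.~B. Korada and A.~Montanari. Applications of the Lindeberg principle in communications and statistical learning. \emph{IEEE Trans. Inform. Theory}, 2011.
\bibitem[LML+17]{LMLKZ} T.~Lesieur, L.~Miolane, M.~Lelarge, F.~Krzakala and L.~Zdeborov\'a. Statistical and computational phase transitions in spiked tensor estimation. \emph{IEEE ISIT}, 2017.
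\bibitem[Mon08]{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.}, 2008.
\bibitem[Nel73]{Nelson} E.~Nelson. The free Markoff field. \emph{J. Funct. Anal.}, 1973.
\bibitem[Pis86]{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206, 1986.
\bibitem[PP09]{PP} M.~Payar\'o and D.~P. Palomar. Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. \emph{IEEE Trans. Inform. Theory}, 2009.
\bibitem[PWB+19]{PWBRS} A.~Perry, J.~Weed, A.~S. Bandeira, P.~Rigollet and A.~Singer. The sample complexity of multireference alignment. \emph{SIAM J. Math. Data Sci.}, 2019.
\bibitem[RBO21]{RBO} E.~Romanov, T.~Bendory and O.~Ordentlich. Multi-reference alignment in high dimensions: sample complexity and phase transition. \emph{SIAM J. Math. Data Sci.}, 2021. arXiv:2007.11482.
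\bibitem[RR25]{RR} R.~Rossetti and G.~Reeves. Statistical limits for finite-rank tensor estimation. arXiv:2506.06749, 2025.
\end{thebibliography}
}
\end{document}
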